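\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nablaa}{\nabla^a}
\newcommand{\Phiw}{\Phi_{\mathrm w}}
\newcommand{\Phic}{\Phi_{\mathrm c}}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
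\renewcommand{\div}{\divop}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dual modular and relaxation with generalized Orlicz growth]
{The dual modular and relaxation in bounded variation spaces with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleuteri, Harjulehto and H\"ast\"o expressed the modular of a generalized Orlicz bounded variation
space by means of the recession function, assuming continuity and a vanishing (A1) condition.
We compute this modular for every weak $\Phi$-function: the weight of the singular part is
a local integrability threshold $\kappa$ of the conjugate function. Under the standard conditions
(A0), (A1) and (aDec), their formula holds if and only if $\kappa$ equals the
recession function outside a purely unrectifiable set. Under the same conditions we obtain an
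integral representation of the relaxed energy, which is also the $\Gamma$-limit of the superlinear
regularizations. Its surface density can be strictly larger than $\kappa$, and we bound it by a
sharp Wiener-type threshold.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Variational methods restore a noisy image $u_0:\Omega\to\R$ by minimizing the sum of the
fidelity term $\|u-u_0\|_2^2$ and a regularizing energy. The total variation
\cite{RudOF92} keeps edges sharp, but tends to turn gradual transitions into staircases.
One remedy is an energy $\rho_\phi(|\nabla u|)=\int_\Omega\phi(x,|\nabla u|)\,dx$
which grows linearly near the expected edges and faster elsewhere. The main examples are the
variable exponent energy $t^{p(x)}$ and its relatives \cite{CheLR06,HarHL08} and the
double phase energy $t+a(x)t^q$ \cite{HarH21}. In each case one has to decide what the energy of a
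discontinuous function should be.

Eleuteri, Harjulehto and H\"ast\"o \cite{EleHH25} proposed a general answer, the \emph{dual modular}
\[
\rho_{V,\phi}(u):=\sup\bigg\{\int_\Omega u\div w-\phi^*(x,|w|)\,dx\,\Big|\,w\in C^1_0(\Omega;\Rn)\bigg\}.
\]
Their main result \cite[Theorem~6.4]{EleHH25} is the \emph{recession formula}
\begin{equation}\label{eq:recession}
\rho_{V,\phi}(u)=\rho_\phi(|\nablaa u|)+\int_\Omega\phi'_\infty\,d|D^su|
\qquad\text{for all }u\in\BV(\Omega),
\end{equation}
where $\phi'_\infty(x):=\lim_{t\to\infty}\phi(x,t)/t$. They assume that $\phi$ is convex, is
continuous in both variables and satisfies (A0), (aDec) and restricted (VA1). For the variable exponent,
the last condition is strong $\log$-H\"older continuity. They pose the removal of
the continuity as an open problem, and they show by an example that \eqref{eq:recession} may fail under
the usual condition (A1). With further assumptions, including (VA1) for $\phi^*$, they
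identify $\rho_{V,\phi}$ as a relaxation and, in convex planar domains, as a $\Gamma$-limit.

The same hypotheses appear in the study of the subdifferential by G\'orny, {\L}asica and
Matsoukas \cite{GorLM} and in the extension of \eqref{eq:recession} to symmetrized gradients by
Bertazzoni, Davoli, Ricc\`o and Zappale \cite{BerDRZ}. Strong $\log$-H\"older continuity is also used
by Bertazzoni, Harjulehto, H\"ast\"o and Zappale \cite{BerHHZ} to relax quasiconvex functionals with
variable exponent. In this article we determine when \eqref{eq:recession} holds, and
we find out what the dual modular and the relaxation are when it does not.

The relevant weight is the \emph{effective recession function}
\[
\kappa(y):=\sup\big\{s\ge0\mid\phi^*(\cdot,s)\text{ is integrable in a neighborhood of }y\big\}.
\]
For every weak $\Phi$-function, with no further assumption, Theorem~\ref{thm:formula} gives
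\[
\rho_{V,\phi}(u)=\int_\Omega\bar\phi(x,|\nablaa u|)\,dx+\int_\Omega\kappa\,d|D^su|,
\]
where $\bar\phi(x,\cdot)$ is $\phi^{**}(x,\cdot)$ with its slope capped at $\kappa(x)$.
Our first main result (Theorem~\ref{thm:characterization}) states that, under (A0), (aDec) and a weak form
of (A1),
\[
\text{\eqref{eq:recession} holds}\quad\Longleftrightarrow\quad
\{\kappa\ne\phi'_\infty\}\text{ is purely $(n-1)$-unrectifiable.}
\]
The implication ``$\Leftarrow$'' needs none of these three conditions. As a consequence, for convex $\phi$,
restricted (VA1) alone implies \eqref{eq:recession}, which solves the open problem. If $\phi$ is lower
semicontinuous in $x$, then restricted (VA1) can be replaced by the Wiener-type condition
\begin{equation}\label{eq:wiener}
\int_0^1\big(\phi^+_{B(y,r)}\big)^*(s)\,dr=\infty\qquad\text{for every }s>\phi'_\infty(y),
\end{equation}
required only for $y$ outside a purely unrectifiable set. For the double phase energy with
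$a\in C^{0,\alpha}$ this gives the optimal range $q\le1+\alpha$, whereas restricted (VA1)
corresponds to $q<1+\frac\alpha n$.

Our second main result (Theorem~\ref{thm:relaxation}) concerns the $L^1$-relaxation $\cR$ of
$\rho_\phi(|\nabla u|)$ from smooth functions. In Lipschitz sets, assuming only (A0), (aDec) and
the weak form of (A1), we prove that
\[
\cR(u)=\int_\Omega g(x,\nablaa u)\,dx+\int_\Omega\Theta(x,\nu_u)\,d|D^su|.
\]
Here $\bar\phi\le g\le\phi$, so that $g=\phi$ when $\phi$ is lower semicontinuous in $x$, and
$\Theta$ is given by a cell formula. On hypersurfaces, $\Theta$ lies between $\kappa$ and the threshold
for convergence of the integral in \eqref{eq:wiener}. Thus for lower semicontinuous $\phi$ the condition
\eqref{eq:wiener} also implies that $\cR=\rho_{V,\phi}$. We obtain the approximation and $\Gamma$-convergence
results of \cite[Section~7]{EleHH25} in every dimension, without continuity and without any assumption on $\phi^*$.
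On the other hand, there is a $\log$-H\"older continuous exponent for which
\eqref{eq:recession} holds and yet $\cR\ne\rho_{V,\phi}$ (Example~\ref{eg:gap}).

Several of the ideas that we use are classical. Bouchitt\'e and Valadier \cite{BouV88} represented
the conjugate of a general convex integral functional on continuous functions, with a singular density defined as a
supremum over test functions. Theorem~\ref{thm:formula} is an explicit version of their
representation, for which we give a short direct proof; we do not claim its structure as new.
Relaxation without continuity in $x$ by means of vector fields with integrable divergence was developed for
linear growth by Bouchitt\'e and Dal Maso \cite{BouD93}, see also \cite{AmaB94}. It rests on
Anzellotti's pairing and its coarea formula \cite{Anz83}. A pairing with generalized Orlicz
growth was defined in \cite{GorLM} under the hypotheses of \cite{EleHH25}. We also use the blow-up
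method of Fonseca and M\"uller \cite{FonM93}. The difficulty in our setting is that the vector fields are
unbounded and no convolution inequality with sharp constants is available. We use a convolution
estimate with a large constant only to show that normal traces exist on almost every level set, and
then we recover the sharp constants pointwise. This argument is scalar, so it does not cover the vectorial
problem of \cite{BerHHZ}.

Sections~\ref{sect:background} and~\ref{sect:auxiliary} contain background and auxiliary results.
The dual modular is treated in Section~\ref{sect:explicit} and the relaxation in
Sections~\ref{sect:pairing} and~\ref{sect:relaxation}. Section~\ref{sect:examples} is devoted to
special cases and sharpness.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sect:background}

\subsection*{Notation and terminology}
The set $\Omega\subset\Rn$, $n\ge1$, is open and bounded, and $C^\infty(\overline\Omega)$ consists of
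restrictions of functions in $C_0^\infty(\Rn)$. The letter $c$ stands for a constant which may vary
from line to line. We write $B_1:=B(0,1)$, $H_\nu:=\{x\mid x\cdot\nu>0\}$ for a unit vector $\nu$, and
$c_n:=\Hn(B_1\cap\partial H_\nu)$.

A \emph{Lipschitz graph} is a set $S=\{x_n=\gamma(x')\}$, where $x=(x',x_n)$ are any orthonormal coordinates
and $\gamma:\R^{n-1}\to\R$ is Lipschitz. Its upward unit normal is $\nu_S$; both
orientations occur, since the coordinates are arbitrary. If $n=1$, then $S$ is a point. A Borel set is
\emph{purely unrectifiable} if it meets every Lipschitz graph in a set of $\Hn$-measure zero.
By Fubini's theorem, such a set has Lebesgue measure zero.

\subsection*{Generalized Orlicz functions}
We follow the conventions of \cite{EleHH25}, see also \cite{HarH19}.
A function $\phi:\Omega\times[0,\infty)\to[0,\infty]$ belongs to $\Phiw(\Omega)$ if
$\phi(\cdot,|f|)$ is measurable for measurable $f$ and, for every $x\in\Omega$, the function $\phi(x,\cdot)$ is
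increasing, $\phi(x,0)=\phi(x,0^+)=0$, $\phi(x,t)\to\infty$ as $t\to\infty$, and $\phi(x,t)/t$ is
almost increasing in $t$, uniformly in $x$. It belongs to $\Phic(\Omega)$ if each $\phi(x,\cdot)$ is also convex and
left-continuous. We set
\[
\rho_\phi(f):=\int_\Omega\phi(x,|f|)\,dx,\qquad
\phi^*(x,s):=\sup_{t\ge0}\big(st-\phi(x,t)\big),
\]
and we denote by $\phi^+_B(t)$ and $\phi^-_B(t)$ the supremum and the infimum of $\phi(\cdot,t)$ over all
points of $B\cap\Omega$. The conjugate $\phi^*$ is measurable in $x$, and it is convex and increasing in $s$ with
$\phi^*(x,0)=0$. If $\phi\in\Phic(\Omega)$, then $\phi^{**}=\phi$, the quotient $\phi(x,t)/t$ increases to
$\phi'_\infty(x)$, and $\phi^*(x,s)$ is finite for $s<\phi'_\infty(x)$ and infinite for $s>\phi'_\infty(x)$.

In the following conditions $x,y\in\Omega$ and $t\ge0$ are arbitrary.
\begin{itemize}[leftmargin=4.5em]
\item[(A0)] There is $\beta\in(0,1]$ with $\phi(x,\beta)\le1\le\phi(x,1/\beta)$.
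\item[(aDec)] There are $q,L\ge1$ with $\phi(x,\lambda t)\le L\lambda^q\phi(x,t)$ for all $\lambda\ge1$.
\item[(A1)] For each $K>0$ there is $\beta\in(0,1]$ such that $\phi(y,t)\le K|x-y|^{-n}$ implies
$\phi(x,\beta t)\le\phi(y,t)+1$.
\item[(wA1)] For each $K>0$ there is $L\ge1$ such that $\phi(y,t)+t^n\le K|x-y|^{-n}$ implies
$\phi(x,t)\le L(\phi(y,t)+1)$.
\end{itemize}
\emph{Restricted} (VA1) means that (A1) holds and that for each $K>0$ there is an increasing function $\omega$
with $\omega(0^+)=0$ such that
\[
\phi\big(x,\tfrac t{1+\omega(|x-y|)}\big)\le\phi(y,t)+\omega(|x-y|)
\]
whenever $\phi(y,t)\le K|x-y|^{-n}$ and $\min\{\phi'_\infty(x),\phi'_\infty(y)\}<\infty$.

Conditions (A0) and (aDec) imply that $\phi^+_\Omega(t)<\infty$ for all $t$, and (A1) and (aDec) imply (wA1).
The extra restriction $t\lesssim|x-y|^{-1}$ in (wA1) is the one suited to bounded functions.
It is familiar from the condition (A1-$n$) of \cite{HarHT17} and from work on the Lavrentiev phenomenon \cite{BulGS22}.

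\subsection*{Functions of bounded variation}
For $u\in\BV(\Omega)$ we write $Du=\nablaa u\,dx+D^su=\nu_u|Du|$. If $E$ has finite perimeter, then
$\partial^*E$ is its reduced boundary and $\nu_E:=\nu_{\chi_E}$. We need the following standard facts,
see \cite[Chapter~3]{AmbFP00} and \cite[Sections~2.4, 5.5 and~5.7]{EvaG92}.
\begin{itemize}[leftmargin=3em]
\item[(F1)] We have $|D\chi_E|=\Hn|_{\partial^*E}$. Up to an $\Hn$-null set, $\partial^*E$ is a countable union of
compact subsets of $C^1$-hypersurfaces, to which $\nu_E$ is normal. If $y\in\partial^*E$ and $\nu=\nu_E(y)$, then
$(E-y)/r\to H_\nu$ locally in measure as $r\to0^+$, and the perimeter measures converge weakly* to $\Hn|_{\partial H_\nu}$.
\item[(F2)] Let $E_t:=\{u>t\}$ and $v:=\min\{b,\max\{a,u\}\}$ with $-\infty\le a<b\le\infty$. Then
$Dv=\int_a^bD\chi_{E_t}\,dt$ and $|Dv|=\int_a^b|D\chi_{E_t}|\,dt$. For almost every $t$, we have $\nu_{E_t}=\nu_u$ at
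$|D\chi_{E_t}|$-almost every point.
\item[(F3)] If $G$ is locally integrable in an open set, then $r^{1-n}\int_{B(y,r)}|G|\,dx\to0$ as $r\to0^+$ for
$\Hn$-almost every $y$ in that set.
\item[(F4)] On a Lipschitz graph $S$ we have $Du|_S=(u^+-u^-)\nu_S\Hn|_S$, where $u^\pm$ are the one-sided traces.
\end{itemize}
From (F1) and (F2) we obtain a \emph{transfer principle}: if a Borel property of $(y,\nu)$ holds at
$(y,\nu_S(y))$ for $\Hn$-almost every $y\in S\cap\Omega$ and every Lipschitz graph $S$, then it holds at
$(y,\nu_u(y))$ for $|Du|$-almost every $y$. In particular, $|Du|$ vanishes on purely unrectifiable sets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sect:auxiliary}

\subsection*{Effective recession functions}
We begin with the quantities which replace $\phi'_\infty$ and $\phi$.

\begin{defn}
For $\phi\in\Phiw(\Omega)$ and $y\in\Omega$ we define
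\begin{align*}
\kappa(y)&:=\sup\big\{s\ge0\mid\phi^*(\cdot,s)\in L^1(B(y,r)\cap\Omega)\text{ for some }r>0\big\},\\
\kappa^+(y)&:=\sup\Big\{s\ge0\,\Big|\,\int_0^1\big(\phi^+_{B(y,r)}\big)^*(s)\,dr<\infty\Big\},\\
\bar\phi(y,t)&:=\sup\big\{st-\phi^*(y,s)\mid s\in[0,\infty),\ s\le\kappa(y)\big\}.
\end{align*}
\end{defn}

Since $\phi^*$ is increasing, in the last supremum it suffices to use $s=0$ and rational $s<\kappa(y)$.
The integrand in $\kappa^+$ is decreasing in $r$, so only small radii matter and all three quantities are local.
The function $(y,r)\mapsto\phi^+_{B(y,r)}(t)$ is lower semicontinuous, and the conjugate is a supremum over rational
$t$. Hence $\kappa^+$ is a Borel function.

\begin{lem}\label{lem:kappa}
Let $\phi\in\Phiw(\Omega)$. The sets $\{\kappa>s\}$ are open and $\phi^*(\cdot,s)\in L^1_\loc(\{\kappa>s\})$.
If $w$ is continuous and $\rho_{\phi^*}(|w|)<\infty$, then $|w|\le\kappa$ at every point.
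\end{lem}
\begin{proof}
If $\kappa(y)>s$, then $\phi^*(\cdot,s')$ is integrable in a ball about $y$ for some $s'>s$. In this ball
$\kappa\ge s'$ and $\phi^*(\cdot,s)$ is integrable. If $|w(y)|>s$, then
$\phi^*(\cdot,s)\le\phi^*(\cdot,|w|)$ near $y$, and so $\kappa(y)\ge s$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\phi\in\Phic(\Omega)$ and $y\in\Omega$.
\begin{enumerate}
\item If $\phi(\cdot,t)\ge st$ near $y$ for some $t>0$, then $\kappa(y)\ge s$. In particular,
$\kappa(y)\ge\phi'_\infty(y)$ if every $\phi(\cdot,t)$ is lower semicontinuous at $y$.
\item We have $\bar\phi\le\phi$. If $\phi'_\infty(y)\le L\kappa(y)$ with $L\ge1$, then $\phi(y,\cdot)\le L\bar\phi(y,\cdot)$.
\item We have $\kappa\le\phi'_\infty$ almost everywhere and $\phi'_\infty\le\kappa^+$ everywhere. The set
$\{\kappa>\kappa^+\}$ is purely unrectifiable.
\item If \textup{(wA1)} holds and $L_0$ is its constant for $K=1$, then $\phi'_\infty\le L_0\kappa$ everywhere.
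\end{enumerate}
\end{lem}
\begin{proof}
(1) Near $y$ we have $\phi(\cdot,\tau)\ge s\tau$ for all $\tau\ge t$, and therefore $\phi^*(\cdot,s)\le st$.
For the second claim, take $s<\phi'_\infty(y)$ and $t$ with $\phi(y,t)>st$.

(2) The first claim is Young's inequality. If $\phi^*(y,s)<\infty$, then $s/L\le\kappa(y)$, and convexity gives
$L\bar\phi(y,t)\ge st-L\phi^*(y,s/L)\ge st-\phi^*(y,s)$. The supremum of the right-hand side is $\phi(y,t)$.

(3) Fix a rational $s>0$. Almost everywhere in $\{\kappa>s\}$ we have $\phi^*(\cdot,s)<\infty$ and thus
$\phi'_\infty\ge s$. This proves the first claim. The second follows from $(\phi^+_{B(y,r)})^*\le\phi^*(y,\cdot)$.
Let $S=\{x_n=\gamma(x')\}$ be a Lipschitz graph. By Fubini's theorem, $r\mapsto\phi^*(y+re_n,s)$ is integrable near
$0$ for $\Hn$-almost every $y\in S\cap\{\kappa>s\}$. This function dominates $(\phi^+_{B(y,2r)})^*(s)$, so
$\kappa^+(y)\ge s$. The third claim follows.

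(4) Let $L_0s<\phi'_\infty(y)$ and choose $t$ with $\phi(y,t)>L_0(st+1)$. Suppose that $x$ is so close to $y$ that
$st+t^n\le|x-y|^{-n}$. If $\phi(x,t)\le st$, then (wA1) gives the contradiction $\phi(y,t)\le L_0(st+1)$.
Thus $\phi(\cdot,t)>st$ near $y$, and (1) applies.
\end{proof}

By (3), the Wiener-type condition \eqref{eq:wiener} says exactly that $\kappa^+(y)=\phi'_\infty(y)$.

\begin{prop}\label{prop:VA1}
If $\phi\in\Phic(\Omega)$ satisfies restricted \textup{(VA1)}, then $\kappa=\kappa^+=\phi'_\infty$ everywhere.
\end{prop}
\begin{proof}
Fix $y$ and let $m:=\phi'_\infty(y)$. For every $x$, either $\phi(x,t)>|x-y|^{-n}$ or the conditions apply with
$K=1$ and with $x$ and $y$ interchanged. Hence
\[
\liminf_{x\to y}\phi(x,t)\ge\phi(y,\beta t)-1,
\]
where $\beta$ is the constant from (A1); if $m<\infty$, then any $\beta<1$ is admissible.
For $s<\beta m$, the right-hand side exceeds $st$ when $t$ is large. Thus $\kappa(y)\ge\beta m$ by
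Lemma~\ref{lem:compare}(1), and $\kappa(y)\ge m$ in both cases. We already know that $\kappa^+(y)\ge m$.

Suppose that $m<s<\infty$. We use restricted (VA1) with $K=m$ and $t=r^{-n}$ to get
$\phi^+_{B(y,r)}\big(\frac{r^{-n}}{1+\omega(r)}\big)\le mr^{-n}+\omega(r)$. For small $r$ it follows that
\[
\big(\phi^+_{B(y,r)}\big)^*(s)\ge\Big(\frac s{1+\omega(r)}-m\Big)r^{-n}-\omega(r)\ge\frac{s-m}2\,r^{-n}.
\]
This gives $\kappa^+(y)\le s$. With $r=2|x-y|$ it also gives $\phi^*(x,s)\ge c|x-y|^{-n}$ near $y$, so $\kappa(y)\le s$.
\end{proof}

\subsection*{Functions with a prescribed jump set}
The next lemma allows us to test an identity on a given compact piece of a hypersurface.

\begin{lem}\label{lem:jump}
Let $\phi\in\Phic(\Omega)$ satisfy \textup{(wA1)}. Let $S$ be a Lipschitz graph and let $A\subset S\cap\Omega$ be a
non-empty compact set on which $\phi'_\infty$ is bounded. Then there is $u\in\BV(\Omega)$ with
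\[
0\le u\le1,\qquad\rho_\phi(|\nablaa u|)<\infty\qquad\text{and}\qquad D^su=\nu_S\Hn|_A.
\]
Moreover, $u(y+r\,\cdot)\to\chi_{H_{\nu_S(y)}}$ in $L^1(B_1)$ as $r\to0^+$ for $\Hn$-almost every $y\in A$.
\end{lem}
\begin{proof}
Let $S=\{x_n=\gamma(x')\}$, let $A'$ be the projection of $A$ to $\R^{n-1}$, and let $d(x'):=\dist(x',A')$. Define
\[
u_\epsilon(x):=\min\Big\{1,\frac{(x_n-\gamma(x'))_+}{d(x')+\epsilon}\Big\}
\qquad\text{and}\qquad u:=\lim_{\epsilon\to0^+}u_\epsilon.
\]
We have $|\nabla u_\epsilon|\le c/(d+\epsilon)$ in $\{0<x_n-\gamma<d+\epsilon\}$, and $\nabla u_\epsilon=0$ almost
everywhere else. By Fubini's theorem $\|\nabla u_\epsilon\|_{L^1(\Omega)}\le c$, so $u\in\BV(\Omega)$.
The function $u$ is locally Lipschitz outside $A$, with $|\nabla u|\le c\chi_D/d$ for $D:=\{0<x_n-\gamma<d\}$.
In particular, $D^su$ is concentrated on $A$.

For $x\in D\cap\Omega$ there is $y\in A$ with $|x-y|\le c\,d(x')$. Let $t:=c/d(x')$. Since $\phi(y,t)\le ct$ and $d$
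is bounded in $\Omega$, we have $\phi(y,t)+t^n\le K|x-y|^{-n}$ with $K$ independent of $x$. So (wA1) yields
$\phi(x,|\nabla u|)\le c(1+1/d)$ in $D\cap\Omega$, and this is integrable over $D\cap\Omega$.

Finally, let $y\in A$ be such that $y'$ is a density point of $A'$ and a point of differentiability of $\gamma$.
Then $|D\cap B(y,r)|\le r\,\Hn(\{x'\notin A'\mid|x'-y'|<r\})=o(r^n)$. As $u=\chi_{\{x_n>\gamma\}}$ outside $D$, we
obtain the claimed blow-up. Thus $u^+=1$ and $u^-=0$ almost everywhere on $A$, and (F4) gives the formula for $D^su$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dual modular and the recession formula}\label{sect:explicit}

We first consider a general vector measure, as in \cite{BouV88}. The result therefore applies also to
derivatives of vector-valued functions and to symmetrized gradients. The proof is the usual localization
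argument for a supremum of measures, cf.\ \cite[Lemma~2.35]{AmbFP00}.

\begin{prop}\label{prop:measure}
Let $\phi\in\Phiw(\Omega)$, let $U\subset\Omega$ be open and let $\mu=\mu^a\,dx+\mu^s$ be the Lebesgue decomposition of
a locally finite $\R^m$-valued Radon measure in $U$. Then
\[
\sup_{w\in C^1_0(U;\R^m)}\bigg(\int_Uw\cdot d\mu-\rho_{\phi^*}(|w|)\bigg)
=\int_U\bar\phi(x,|\mu^a|)\,dx+\int_U\kappa\,d|\mu^s|.
\]
\end{prop}
\begin{proof}
Denote the supremum by $J$. Only functions with $\rho_{\phi^*}(|w|)<\infty$ contribute to it, and they satisfy
$|w|\le\kappa$ by Lemma~\ref{lem:kappa}. This gives ``$\le$''.

Let $N$ be a Borel set of Lebesgue measure zero which carries $\mu^s$, and let $\tau:=dx+|\mu^s|$. For $s>0$ we set
$U_s:=U\cap\{\kappa>s\}$ and
\[
P_s:=s\quad\text{in }N,\qquad P_s:=s|\mu^a|-\phi^*(\cdot,s)\quad\text{in }U\setminus N.
\]
By Lemma~\ref{lem:kappa}, $P_s$ is locally $\tau$-integrable in the open set $U_s$. Let $V_j\Subset U_{s_j}$,
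$j=1,\dots,k$, be disjoint open sets. We test with $w=\sum_js_jw_j$, where $w_j\in C^1_0(V_j;\R^m)$ and $|w_j|\le1$.
The supremum of $\int w_j\cdot d\mu$ is $|\mu|(V_j)$, and $\phi^*(\cdot,s_j|w_j|)\le\phi^*(\cdot,s_j)$. Hence
\[
J\ge\sum_{j=1}^k\bigg(s_j|\mu|(V_j)-\int_{V_j}\phi^*(x,s_j)\,dx\bigg)=\sum_{j=1}^k\int_{V_j}P_{s_j}\,d\tau.
\]
By shrinking neighborhoods, the inequality between the outer terms extends to disjoint compact sets
$V_j\subset U_{s_j}$. By inner regularity, it then extends to disjoint measurable sets $V_j\Subset U_{s_j}$.

Now let $(s_j)$ enumerate the positive rationals, and let $C_{j,k}$ be compact sets which increase to $U_{s_j}$ as
$k\to\infty$. Define
\[
Q_k(x):=\max\big(\{0\}\cup\{P_{s_j}(x)\mid j\le k,\ x\in C_{j,k}\}\big).
\]
Splitting $\{Q_k>0\}$ according to the first index at which the maximum is attained, we see that
$J\ge\int_UQ_k\,d\tau$. The functions $Q_k$ increase to $\kappa$ in $N$ and to $\bar\phi(\cdot,|\mu^a|)$ in
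$U\setminus N$. Monotone convergence gives ``$\ge$''.
\end{proof}

\begin{thm}\label{thm:formula}
Let $\phi\in\Phiw(\Omega)$. If $u\in\BV(\Omega)$, then
\[
\rho_{V,\phi}(u)=\int_\Omega\bar\phi(x,|\nablaa u|)\,dx+\int_\Omega\kappa\,d|D^su|.
\]
More generally, let $u\in L^1(\Omega)$ and $U:=\{\kappa>0\}$. If $u\in\BV_\loc(U)$, then the formula holds with the
integrals taken over $U$. Otherwise $\rho_{V,\phi}(u)=\infty$.
\end{thm}
\begin{proof}
The first claim is Proposition~\ref{prop:measure} with $\mu=-Du$. Let $u\in L^1(\Omega)$. For $s>0$ and open
$V\Subset\{\kappa>s\}$, testing with $|w|\le s$ shows that $s$ times the variation of $u$ in $V$ is at most
$\rho_{V,\phi}(u)+\int_V\phi^*(x,s)\,dx$. So $\rho_{V,\phi}(u)<\infty$ implies $u\in\BV_\loc(U)$.

In view of Proposition~\ref{prop:measure}, it remains to check that test functions in $C^1_0(U;\Rn)$ suffice.
Let $w\in C^1_0(\Omega;\Rn)$ with $\rho_{\phi^*}(|w|)<\infty$, so that $w=0$ outside $U$. Choose a smooth
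$\psi:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and set
$w_\epsilon:=\psi(|w|/\epsilon)w\in C^1_0(U;\Rn)$. Then $|w_\epsilon|\le|w|$ and $|Dw_\epsilon|\le c|Dw|$. Since $Dw=0$
almost everywhere in $\{w=0\}$, we have $Dw_\epsilon\to Dw$ almost everywhere. Therefore
$\int u\div w_\epsilon\,dx\to\int u\div w\,dx$, while $\rho_{\phi^*}(|w_\epsilon|)\le\rho_{\phi^*}(|w|)$.
\end{proof}

We can now characterize the recession formula. We assume that $\phi'_\infty$ is a Borel function so that
its right-hand side is defined.

\begin{thm}\label{thm:characterization}
Let $\phi\in\Phic(\Omega)$ and let $\phi'_\infty$ be a Borel function.
\begin{enumerate}
\item If $\{\kappa\ne\phi'_\infty\}$ is purely unrectifiable, then \eqref{eq:recession} holds.
\item If $\phi$ satisfies \textup{(A0)}, \textup{(aDec)} and \textup{(wA1)}, then the converse is also true.
\end{enumerate}
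\end{thm}
\begin{proof}
(1) We have $\kappa=\phi'_\infty$ at $|Du|$-almost every point, and $\bar\phi=\phi$ at these points by
Lemma~\ref{lem:compare}(2). The claim follows from Theorem~\ref{thm:formula}.

(2) Assume \eqref{eq:recession}. For $u(x)=tx_1$, it and Theorem~\ref{thm:formula} give
$\int_\Omega\bar\phi(x,t)\,dx=\int_\Omega\phi(x,t)\,dx<\infty$. Since $\bar\phi\le\phi$ and both functions are continuous
in $t$, we conclude that $\bar\phi(x,\cdot)=\phi(x,\cdot)$ for almost every $x$.

Suppose that $\{\kappa\ne\phi'_\infty\}$ meets a Lipschitz graph $S$ in a set of positive $\Hn$-measure. By
Lemma~\ref{lem:compare}(4), $\phi'_\infty$ is finite in this set. Hence there is a compact $A\subset S\cap\Omega$ with
$\Hn(A)>0$ on which $\phi'_\infty$ is bounded and $\kappa-\phi'_\infty$ is either everywhere positive or everywhere
negative. Let $u$ be the function from Lemma~\ref{lem:jump}. We compare \eqref{eq:recession} with
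Theorem~\ref{thm:formula} and cancel the finite term $\rho_\phi(|\nablaa u|)$. This gives
$\int_A\kappa\,d\Hn=\int_A\phi'_\infty\,d\Hn<\infty$, a contradiction.
\end{proof}

The first case of the next corollary is \cite[Theorem~6.4]{EleHH25} without continuity, (A0) and (aDec).

\begin{cor}\label{cor:sufficient}
Let $\phi\in\Phic(\Omega)$ satisfy one of the following conditions:
\begin{enumerate}
\item restricted \textup{(VA1)};
\item every $\phi(\cdot,t)$ is lower semicontinuous, and \eqref{eq:wiener} holds for all $y$ outside a purely
unrectifiable set.
\end{enumerate}
Then $\kappa=\kappa^+=\phi'_\infty$ outside a purely unrectifiable set, and \eqref{eq:recession} holds.
\end{cor}
\begin{proof}
In case (1) we use Proposition~\ref{prop:VA1}. In case (2), Lemma~\ref{lem:compare} gives
$\phi'_\infty\le\kappa\le\kappa^+=\phi'_\infty$ outside a purely unrectifiable set. In both cases $\phi'_\infty$ is
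lower semicontinuous, so Theorem~\ref{thm:characterization}(1) applies.
\end{proof}

The assumption (wA1) cannot be omitted from Theorem~\ref{thm:characterization}(2).

\begin{eg}
Let $n\ge2$ and $\Omega=(-1,1)^n$. Let $A\subset\Omega\cap\{x_n=0\}$ be compact and nowhere dense in the hyperplane, with
$\Hn(A)>0$. Set $\phi(x,t):=t$ in $A$ and $\phi(x,t):=t^{n+1}$ elsewhere. Then $\kappa\equiv\infty$, whereas
$\phi'_\infty=1$ in $A$. Nevertheless \eqref{eq:recession} holds. Indeed, ``$\ge$'' follows from Theorem~\ref{thm:formula}.
If the right-hand side is finite, then $u\in W^{1,n+1}(\Omega\setminus A)$. The traces of $u$ from the two half-cubes are
continuous and agree outside $A$, hence everywhere. Thus $D^su=0$ and equality holds.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality and normal traces}\label{sect:pairing}

Throughout this section, $\Omega$ has Lipschitz boundary and $\phi\in\Phic(\Omega)$ satisfies (A0), (aDec) and (wA1).

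\begin{defn}
For $u\in L^1(\Omega)$ we define the \emph{relaxed energy}
\[
\cR(u):=\inf\Big\{\liminf_{k\to\infty}\rho_\phi(|\nabla u_k|)\,\Big|\,u_k\in C^\infty(\overline\Omega),\ u_k\to u\text{ in }L^1(\Omega)\Big\}.
\]
For $y\in\Omega$ and $|\nu|=1$ we define the \emph{surface density}
\[
\Theta(y,\nu):=\lim_{\sigma\to0^+}\liminf_{r\to0^+}\ \inf_v\frac1{c_nr^{n-1}}\int_{B(y,r)\cap\Omega}\phi(x,|\nabla v|)\,dx,
\]
where the infimum is over Lipschitz functions $v:\Rn\to[0,1]$ with $\|v(y+r\,\cdot)-\chi_{H_\nu}\|_{L^1(B_1)}<\sigma$.
\end{defn}

The last infimum is upper semicontinuous in $(y,\nu)$, so $\Theta$ is a Borel function. The functional $\cR$ is lower
semicontinuous in $L^1(\Omega)$. So is $\rho_{V,\phi}$, and thus $\rho_{V,\phi}\le\cR$ by Young's inequality.
Condition (A0) gives $\phi^*(\cdot,\beta)\le1$, so both functionals are infinite outside $\BV(\Omega)$.

Composition with a smooth $1$-Lipschitz function does not increase $\rho_\phi(|\nabla u_k|)$. Hence for bounded $u$ the
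infimum in $\cR(u)$ is attained by a uniformly bounded sequence. Since truncations are uniform limits of such
compositions, we also see that
\begin{equation}\label{eq:truncation}
\cR(u)=\lim_{M\to\infty}\cR(u^M),\qquad\text{where }u^M:=\min\{M,\max\{-M,u\}\}.
\end{equation}

\subsection*{A dual formula for the relaxed energy}
Let $\cZ$ be the set of pairs $(Z,f)\in L^1(\Omega;\Rn)\times L^2(\Omega)$ such that $\rho_{\phi^*}(|Z|)<\infty$ and
\begin{equation}\label{eq:divergence}
\int_\Omega Z\cdot\nabla v\,dx=\int_\Omega fv\,dx\qquad\text{for all }v\in C^\infty(\overline\Omega).
\end{equation}
By mollification, \eqref{eq:divergence} then holds for all Lipschitz functions $v$. We always use a Borel
representative of $Z$, extended by zero outside $\Omega$.

\begin{lem}\label{lem:duality}
There is a sequence $(Z_j,f_j)\in\cZ$, with $(Z_1,f_1)=(0,0)$, such that
\[
\cR(u)=\sup_j\bigg(\int_\Omega f_ju\,dx-\rho_{\phi^*}(|Z_j|)\bigg)\qquad\text{for all }u\in L^\infty(\Omega).
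\]
\end{lem}
\begin{proof}
Define the convex functional $F$ in $L^2(\Omega)$ by $F(v):=\rho_\phi(|\nabla v|)$ for $v\in C^\infty(\overline\Omega)$ and
$F(v):=\infty$ otherwise. For bounded $u$, the value $\cR(u)$ is that of the lower semicontinuous envelope of $F$ in
$L^2(\Omega)$. By the Fenchel--Moreau theorem, $\cR(u)=\sup_f\big(\int fu\,dx-F^*(f)\big)$. Young's inequality gives
$F^*(f)\le\rho_{\phi^*}(|Z|)$ for $(Z,f)\in\cZ$.

Conversely, let $b:=F^*(f)<\infty$, so that $\int fv\,dx\le\rho_\phi(|\nabla v|)+b$ for $v\in C^\infty(\overline\Omega)$.
By scaling, $\nabla v=0$ implies $\int fv\,dx=0$. Thus $\Lambda(\nabla v):=\int fv\,dx$ defines a linear functional on
a subspace of $L^\infty(\Omega;\Rn)$. By the Hahn--Banach theorem, it extends to the whole space with
$\Lambda(w)\le\rho_\phi(|w|)+b$, since the right-hand side is finite and convex. For $|w|\le1$ and $t>0$ we obtain
\[
|\Lambda(w)|\le\tfrac1t\big(\phi^+_\Omega(t)\,|\{w\ne0\}|+b\big).
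\]
So $\Lambda$ is bounded and the set functions $A\mapsto\Lambda(e_i\chi_A)$ are absolutely continuous.
By the Radon--Nikod\'ym theorem, $\Lambda(w)=\int Z\cdot w\,dx$ for some $Z\in L^1(\Omega;\Rn)$.
Let $t_1=0,t_2,\dots$ be the non-negative rationals. Choosing $w$ parallel to $Z$ with $|w|\in\{t_1,\dots,t_k\}$,
we find that $\int\max_{i\le k}\big(t_i|Z|-\phi(x,t_i)\big)\,dx\le b$. Monotone convergence gives $\rho_{\phi^*}(|Z|)\le b$.

This proves the formula with the supremum over all of $\cZ$. Countably many pairs suffice, since
$\{(f,\rho_{\phi^*}(|Z|))\mid(Z,f)\in\cZ\}$ is a subset of the separable space $L^2(\Omega)\times\R$.
\end{proof}

\subsection*{Pairings}
Let $(Z,f)\in\cZ$. Following Anzellotti \cite{Anz83}, we set
\[
T_u(\zeta):=\int_\Omega u\,(f\zeta-Z\cdot\nabla\zeta)\,dx\qquad\text{for }u\in L^\infty(\Omega),\ \zeta\in C_0^\infty(\Rn).
\]
If $u$ is Lipschitz, then $T_u(\zeta)=\int_\Omega\zeta Z\cdot\nabla u\,dx$ by \eqref{eq:divergence}; in particular, $T_1=0$.
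We fix a radial function $\zeta_0\in C_0^\infty(B_1)$ with $\int_{\partial H_\nu}\zeta_0\,d\Hn=1$ and define the
\emph{normal trace}
\[
\theta_Z(y,\nu):=\limsup_{r\to0^+}\bigg(-\int_{H_\nu}Z(y+rx)\cdot\nabla\zeta_0(x)\,dx\bigg).
\]
This is a Borel function, because the integral is continuous in $(y,\nu,r)$. The next lemma is the source of all
sharp constants in the sequel.

\begin{lem}\label{lem:blowup}
Let $(Z,f)\in\cZ$ and let $E$ have finite perimeter in $\Omega$. Suppose that $\theta\in L^1(|D\chi_E|)$ and
$T_{\chi_E}(\zeta)=\int_\Omega\zeta\theta\,d|D\chi_E|$ for all $\zeta\in C^\infty_0(\Omega)$. Then
\[
\theta=\theta_Z(\cdot,\nu_E),\qquad|\theta|\le\Theta(\cdot,\nu_E)\qquad\text{and}\qquad|\theta|\le\kappa^+
\]
at $|D\chi_E|$-almost every point of $\{\kappa<\infty\}$.
\end{lem}
\begin{proof}
Let $G:=|f|+\phi^*(\cdot,|Z|)\in L^1(\Omega)$ and
$\Gamma_\delta(y):=\{x\in\Omega\mid(x-y)\cdot\nu_E(y)>\delta|x-y|\}$. We first show that
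\begin{equation}\label{eq:cone}
\int_{\Gamma_\delta(y)}\frac{G(x)}{|x-y|^{n-1}}\,dx<\infty\qquad\text{for every }\delta>0
\end{equation}
at $\Hn$-almost every $y\in\partial^*E$. Let $A$ be one of the compact pieces from (F1) and $d:=\dist(\cdot,A)$.
Since $\Hn(A\cap B(x,R))\le cR^{n-1}$ for all balls and $|x-y|\ge d(x)$ for $y\in A$, Fubini's theorem gives
\[
\int_A\int_{\{x\in\Omega\,\mid\,|x-y|<jd(x)\}}\frac{G(x)}{|x-y|^{n-1}}\,dx\,d\Hn(y)\le cj^{n-1}\int_\Omega G\,dx
\]
for every $j\in\mathbb N$. As $\nu_E(y)$ is normal to the hypersurface containing $A$, the points $x\in\Gamma_\delta(y)$
close to $y\in A$ satisfy $d(x)>\frac\delta2|x-y|$. This proves \eqref{eq:cone}.

Fix a Lebesgue point $y\in\partial^*E$ of $\theta$ at which $\kappa(y)<\infty$, \eqref{eq:cone} holds and
\[
\epsilon(r):=r^{1-n}\int_{B(y,r)}G\,dx\to0\qquad\text{as }r\to0^+.
\]
By (F3) it suffices to consider such points. We may assume that $y=0$ and $\nu_E(y)=e_n$. We write $H:=H_{e_n}$ and
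$Z_r(x):=Z(rx)$, and we take $r\le1$ so small that $B(0,r)\subset\Omega$.

By Lemma~\ref{lem:compare}(4), $m:=\phi'_\infty(0)$ is finite, and $\phi(0,\frac1r)+r^{-n}\le(m+1)r^{-n}$.
So (wA1) gives $\phi(x,\frac1r)\le\frac Mr$ in $B(0,r)$, with $M$ independent of $r$. By Young's inequality,
$|Z|\le M+r\phi^*(\cdot,|Z|)$ in $B(0,r)$. In particular,
\begin{equation}\label{eq:almostBounded}
\int_{B_1}(|Z_r|-M)_+\,dx\le\epsilon(r).
\end{equation}
Let $\zeta\in C_0^\infty(B_1)$ and $\zeta^r:=\zeta(\cdot/r)$. For measurable $v:\Omega\to[0,1]$, a change of variables
and \eqref{eq:almostBounded} show that
\begin{equation}\label{eq:rescaled}
\bigg|r^{1-n}T_v(\zeta^r)+\int_HZ_r\cdot\nabla\zeta\,dx\bigg|
\le c_\zeta\big(M\|v(r\,\cdot)-\chi_H\|_{L^1(B_1)}+\epsilon(r)\big).
\end{equation}
We take $v=\chi_E$ and use (F1) and the Lebesgue point property to obtain
\begin{equation}\label{eq:trace}
\lim_{r\to0^+}\bigg(-\int_HZ_r\cdot\nabla\zeta\,dx\bigg)=\theta(0)\int_{\partial H}\zeta\,d\Hn.
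\end{equation}
The choice $\zeta=\zeta_0$ gives the first claim.

Next, let $0\le\zeta\le1$ and let $v$ be admissible in the definition of $\Theta(0,e_n)$ with parameters $\sigma$ and $r$.
Since $T_v(\zeta^r)=\int\zeta^rZ\cdot\nabla v\,dx$, Young's inequality and \eqref{eq:rescaled} yield
\[
\bigg|\int_HZ_r\cdot\nabla\zeta\,dx\bigg|
\le r^{1-n}\int_{B(0,r)}\phi(x,|\nabla v|)\,dx+\epsilon(r)+c_\zeta\big(M\sigma+\epsilon(r)\big).
\]
We take the infimum over $v$, the lower limit as $r\to0^+$ and the limit as $\sigma\to0^+$. By \eqref{eq:trace},
$|\theta(0)|\int_{\partial H}\zeta\,d\Hn\le c_n\Theta(0,e_n)$. The second claim follows as $\zeta\nearrow\chi_{B_1}$.

For the third claim, let $0<s<|\theta(0)|$ and $\delta\in(0,\frac14)$. We use $\zeta(x)=\zeta_1(x')\zeta_2(x_n)$.
Here $\zeta_1\ge0$ is a fixed smooth function with support in $\{|x'|<\frac12\}$ and integral $1$ (with $\zeta_1=1$ if
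$n=1$). The function $\zeta_2\in C_0^\infty((-2\delta,2\delta))$ equals $1$ on $[0,\delta]$ and is decreasing on $[0,\infty)$. Then
$d\pi:=\zeta_1(x')|\zeta_2'(x_n)|\chi_H\,dx$ is a probability measure on $B_1\cap\{x_n>\delta\}$ with bounded density.
By \eqref{eq:trace} and \eqref{eq:almostBounded},
\[
|\theta(0)|\le\liminf_{r\to0^+}\int|Z_r|\,d\pi+2\delta M\|\nabla\zeta_1\|_{L^1}.
\]
We fix $\delta$ so small that the last term is less than $|\theta(0)|-s$. Then $\int|Z_r|\,d\pi\ge s$ for all $r$ below
some $r_0>0$. For these $r$ and every $t\ge0$,
\[
st-\phi^+_{B(0,r)}(t)\le\int t|Z_r|-\phi(rx,t)\,d\pi\le\int G(rx)\,d\pi
\le\frac c{r^n}\int_{B(0,r)\cap\{x_n>\delta r\}}G\,dx.
\]
A point $x$ belongs to the last domain of integration only if $x\in\Gamma_\delta(0)$ and $|x|<r<|x|/\delta$.
We take the supremum over $t$ and integrate in $r$ to get
\[
\int_0^{r_0}\big(\phi^+_{B(0,r)}\big)^*(s)\,dr\le c\int_{\Gamma_\delta(0)}\frac{G(x)}{|x|^{n-1}}\,dx<\infty.
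\]
Hence $s\le\kappa^+(0)$, and the proof is complete.
\end{proof}

Since $Z$ is unbounded, $T_{\chi_E}$ need not have the form assumed in the previous lemma. To show that it does for
almost every level set of a function with finite energy, we use a Jensen-type inequality. For $v\in\BV(\Omega)$ let
\[
\mu_v:=\mu_v^a+\mu_v^s:=\phi(\cdot,|\nablaa v|)\,dx+L_0\kappa\,|D^sv|.
\]
By Lemma~\ref{lem:compare} and Theorem~\ref{thm:formula}, $\mu_v(\Omega)\le L_0\rho_{V,\phi}(v)$. By a \emph{kernel} we mean a
non-negative $\eta\in C_0^\infty(B_1)$ with integral $1$, and we write $\eta_r:=r^{-n}\eta(\cdot/r)$. In convolutions,
functions and measures are extended by zero outside $\Omega$.

\begin{lem}[Jensen's inequality]\label{lem:jensen}
Let $v\in\BV(\Omega)$ with $\|v\|_\infty+\mu_v(\Omega)\le R$, and let $\eta$ be a kernel. There is $C=C(\phi,\eta,R)$ such that
\[
\phi\big(x,|\nabla(\eta_r*v)(x)|\big)\le C\big(\eta_r*\mu_v(x)+1\big)
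\]
whenever $x\in\Omega$, $0<r\le1$ and $x-r\supp\eta\subset\Omega$.
\end{lem}
\begin{proof}
Let $t:=\frac12|\nabla(\eta_r*v)(x)|$, which we may assume to be positive. Then $t\le cR/r$ and $2t\le\eta_r*|Dv|(x)$.
Let $B:=B(x,r)$ and $b:=\phi^-_B(t)/t$. For $y\in B\cap\Omega$ we have $\phi(y,\tau)\ge b(\tau-t)$ for all $\tau\ge0$, and
$L_0\kappa(y)\ge\phi'_\infty(y)\ge b$. Therefore
\[
m:=\eta_r*\mu_v(x)\ge b\big(\eta_r*|Dv|(x)-t\big)\ge bt=\phi^-_B(t).
\]
Choose $y\in B\cap\Omega$ with $\phi(y,t)\le m+1$. Since $m\le cRr^{-n}$, we have $\phi(y,t)+t^n\le Kr^{-n}$ with
$K=K(\eta,R)$. Now (wA1) gives $\phi(x,t)\le L(m+2)$, and the claim follows from (aDec).
\end{proof}

\begin{prop}\label{prop:pairing}
Let $u\in L^\infty(\Omega)$ with $\rho_{V,\phi}(u)<\infty$, and let $(Z,f)\in\cZ$. Then
\[
T_u(\zeta)=\int_\Omega\zeta Z\cdot\nablaa u\,dx+\int_\Omega\zeta\,\theta_Z(\cdot,\nu_u)\,d|D^su|
\qquad\text{for all }\zeta\in C_0^\infty(\Rn).
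\]
Moreover, $|\theta_Z(\cdot,\nu_u)|\le\min\{C\kappa,\Theta(\cdot,\nu_u),\kappa^+\}$ at $|D^su|$-almost every point, where $C$
does not depend on $(Z,f)$.
\end{prop}
\begin{proof}
Let $v:=\min\{b,\max\{a,u\}\}$ with $-\|u\|_\infty\le a<b\le\|u\|_\infty$. By (F2), $|Dv|\le|Du|$ and so $\mu_v\le\mu_u$.
We first prove that
\begin{equation}\label{eq:rough}
\bigg|T_v(\zeta)-\int_\Omega\zeta Z\cdot\nablaa v\,dx\bigg|\le C\int_\Omega|\zeta|\,\kappa\,d|D^sv|,
\end{equation}
with $C$ independent of $a$, $b$, $\zeta$ and $(Z,f)$.

Since $\Omega$ has Lipschitz boundary, each point of $\overline\Omega$ has a neighborhood $O$ and a kernel $\eta$ such that
$x-r\supp\eta\subset\Omega$ for all $x\in O\cap\Omega$ and all small $r$. Using a finite partition of unity, we may assume
that $\zeta\in C_0^\infty(O)$. The functions $v_r:=\eta_r*v$ are smooth and uniformly bounded, and $v_r\to v$ and
$\nabla v_r\to\nablaa v$ almost everywhere in $\Omega$. Hence
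\[
T_v(\zeta)=\lim_{r\to0^+}T_{v_r}(\zeta)=\lim_{r\to0^+}\int_\Omega\zeta Z\cdot\nabla v_r\,dx.
\]
Let $A_r:=\{x\in\Omega\mid|\nabla v_r|>|\nablaa v|+1\}$, so that $\chi_{A_r}\to0$ almost everywhere. The function
$|Z|(|\nablaa v|+1)$ is integrable by Young's inequality. So the integral over $\Omega\setminus A_r$ tends to
$\int_\Omega\zeta Z\cdot\nablaa v\,dx$. In $A_r\cap O$, Young's inequality and Lemma~\ref{lem:jensen} give
\[
|Z|\,|\nabla v_r|\le\phi^*(\cdot,|Z|)+C+C\eta_r*\mu^a_v+C\eta_r*\mu_v^s.
\]
The first three terms are uniformly integrable and $|A_r|\to0$, so they do not contribute to the limit.
Since $\int_\Rn|\zeta|\,\eta_r*\mu_v^s\,dx\to\int_\Omega|\zeta|\,d\mu^s_v$, we obtain \eqref{eq:rough}.

Let $N$ be a Borel set of Lebesgue measure zero which carries $D^su$, and let $E_t:=\{u>t\}$. The function
$|Z|\chi_{\Omega\setminus N}+\kappa\chi_N$ is $|Du|$-integrable, and hence $|D\chi_{E_t}|$-integrable for almost every $t$.
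For these $t$ we set
\[
S_t(\zeta):=T_{\chi_{E_t}}(\zeta)-\int_{\Omega\setminus N}\zeta Z\cdot dD\chi_{E_t}.
\]
We have $v=a+\int_a^b\chi_{E_t}\,dt$ and $T_1=0$. Thus (F2) yields
\begin{equation}\label{eq:layers}
T_v(\zeta)-\int_\Omega\zeta Z\cdot\nablaa v\,dx=\int_a^bS_t(\zeta)\,dt,
\end{equation}
and by \eqref{eq:rough} the absolute value of this is at most $C\int_a^b\int_N|\zeta|\kappa\,d|D\chi_{E_t}|\,dt$.
By Lebesgue's differentiation theorem, for almost every $t$ we have
\[
|S_t(\zeta)|\le C\int_N|\zeta|\,\kappa\,d|D\chi_{E_t}|
\]
for all $\zeta$ in a countable $C^1$-dense set, and then by continuity for all $\zeta$. So $S_t$ is a bounded functional
on a subspace of $L^1(\kappa\chi_N|D\chi_{E_t}|)$. Consequently $S_t(\zeta)=\int_N\zeta\theta_t\,d|D\chi_{E_t}|$ with
$|\theta_t|\le C\kappa$.

We set $\theta_t:=Z\cdot\nu_{E_t}$ outside $N$. Then $E_t$ and $\theta_t$ satisfy the assumptions of
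Lemma~\ref{lem:blowup}, and $\kappa<\infty$ at $|D\chi_{E_t}|$-almost every point of $N$. For almost every $t$ we conclude that
\[
\theta_t=\theta_Z(\cdot,\nu_u)\qquad\text{and}\qquad|\theta_t|\le\min\{C\kappa,\Theta(\cdot,\nu_u),\kappa^+\}
\]
at $|D\chi_{E_t}|$-almost every point of $N$. Both claims now follow from (F2) and \eqref{eq:layers} with $v=u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relaxation and $\Gamma$-convergence}\label{sect:relaxation}

We are ready for the second main result.

\begin{thm}\label{thm:relaxation}
Let $\Omega$ have Lipschitz boundary and let $\phi\in\Phic(\Omega)$ satisfy \textup{(A0)}, \textup{(aDec)} and \textup{(wA1)}.
There is a function $g:\Omega\times\Rn\to[0,\infty)$, measurable in the first variable and convex in the second, such that
\[
\cR(u)=\int_\Omega g(x,\nablaa u)\,dx+\int_\Omega\Theta(\cdot,\nu_u)\,d|D^su|\qquad\text{for all }u\in\BV(\Omega).
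\]
The densities have the following properties.
\begin{enumerate}
\item For almost every $x$ and all $\xi$, we have $\bar\phi(x,|\xi|)\le g(x,\xi)\le\phi(x,|\xi|)$. In particular,
$g(x,\xi)=\phi(x,|\xi|)$ if $\kappa=\phi'_\infty$ almost everywhere, for instance if $\phi$ is lower semicontinuous in $x$.
\item For every Lipschitz graph $S$, we have $\kappa\le\Theta(\cdot,\nu_S)\le\kappa^+$ at $\Hn$-almost every point of $S\cap\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
With the sequence from Lemma~\ref{lem:duality} we define
\[
g(x,\xi):=\sup_j\big(Z_j(x)\cdot\xi-\phi^*(x,|Z_j(x)|)\big)\qquad\text{and}\qquad h(y,\nu):=\sup_j\theta_{Z_j}(y,\nu).
\]
Both are non-negative since $Z_1=0$, and $g(x,\xi)\le\phi(x,|\xi|)$ by Young's inequality.

\emph{Step 1: representation with the density $h$.}
Let $u$ be bounded with $\rho_{V,\phi}(u)<\infty$, and set
\[
\lambda_u:=g(\cdot,\nablaa u)\,dx+h(\cdot,\nu_u)\,|D^su|.
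\]
By Proposition~\ref{prop:pairing},
\begin{equation}\label{eq:hUpper}
h(\cdot,\nu_u)\le\min\{C\kappa,\Theta(\cdot,\nu_u),\kappa^+\}\qquad|D^su|\text{-almost everywhere},
\end{equation}
so $\lambda_u$ is a finite measure. The same proposition, with $\zeta=1$ on $\overline\Omega$, shows that
$\int f_ju\,dx-\rho_{\phi^*}(|Z_j|)\le\lambda_u(\Omega)$. Hence $\cR(u)\le\lambda_u(\Omega)$.

Let $u_k\in C^\infty(\overline\Omega)$ be uniformly bounded with $u_k\to u$ in $L^1(\Omega)$ and
$\rho_\phi(|\nabla u_k|)\to\cR(u)$. For a subsequence, $\phi(\cdot,|\nabla u_k|)\,dx$ converges weakly* to a measure
$\lambda$ on $\overline\Omega$ with total mass $\cR(u)$. For the pair $(Z_j,f_j)$ and $\zeta\ge0$, Young's inequality gives
\[
T_u(\zeta)=\lim_{k\to\infty}\int_\Omega\zeta Z_j\cdot\nabla u_k\,dx\le\int\zeta\,d\lambda+\int_\Omega\zeta\,\phi^*(x,|Z_j|)\,dx.
\]
By Proposition~\ref{prop:pairing} this means that
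\[
\lambda\ge\big(Z_j\cdot\nablaa u-\phi^*(\cdot,|Z_j|)\big)\,dx+\theta_{Z_j}(\cdot,\nu_u)\,|D^su|.
\]
We compare the densities with respect to $dx+|D^su|$ and take the supremum over $j$ to get $\lambda\ge\lambda_u$.
Since $\lambda(\overline\Omega)=\cR(u)\le\lambda_u(\Omega)$, it follows that $\lambda=\lambda_u$. Thus $\cR(u)=\lambda_u(\Omega)$ and
\begin{equation}\label{eq:local}
\limsup_{k\to\infty}\int_B\phi(x,|\nabla u_k|)\,dx\le\lambda_u(\overline B)\qquad\text{for every ball }B\Subset\Omega.
\end{equation}

\emph{Step 2: proof of \textup{(1)}.}
We apply Step~1 to $u(x)=\xi\cdot x$. By the lower semicontinuity of the dual modular and Theorem~\ref{thm:formula} in the
ball $B$, the left-hand side of \eqref{eq:local} is at least $\int_B\bar\phi(x,|\xi|)\,dx$. The right-hand side equals
$\int_Bg(x,\xi)\,dx$. So $\bar\phi(x,|\xi|)\le g(x,\xi)$ for almost every $x$ and all rational $\xi$, and by continuity for all
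$\xi$. The rest of (1) follows from Lemma~\ref{lem:compare}.

\emph{Step 3: identification of $h$.}
Let $S$ be a Lipschitz graph and let $A\subset S\cap\Omega$ be a non-empty compact set on which $\kappa$ is bounded. Then
$\phi'_\infty\le L_0\kappa$ is bounded on $A$ as well. The function $u$ from Lemma~\ref{lem:jump} has
$\rho_{V,\phi}(u)<\infty$, so Step~1 applies to it. By (F3) and differentiation of measures on $S$,
\[
\lim_{r\to0^+}\frac{\lambda_u(\overline{B(y,r)})}{c_nr^{n-1}}=h(y,\nu_S(y))
\]
for $\Hn$-almost every $y\in A$. Consider such a point at which also the blow-up from Lemma~\ref{lem:jump} holds, and fix
$\sigma>0$. If $r$ is small and $k$ is large depending on $r$, then $\min\{1,(u_k)_+\}$ is admissible in the definition of
$\Theta(y,\nu_S(y))$. Hence \eqref{eq:local} implies $\Theta(y,\nu_S(y))\le h(y,\nu_S(y))$.
We combine this with \eqref{eq:hUpper} and exhaust $S\cap\{\kappa<\infty\}$ by sets $A$ to obtain
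\begin{equation}\label{eq:identification}
h(\cdot,\nu_S)=\Theta(\cdot,\nu_S)\le\kappa^+\qquad\Hn\text{-almost everywhere in }S\cap\{\kappa<\infty\}.
\end{equation}

\emph{Step 4: proof of \textup{(2)}.}
The upper bound follows from \eqref{eq:identification}, since $\kappa^+=\infty$ almost everywhere in
$S\cap\{\kappa=\infty\}$ by Lemma~\ref{lem:compare}(3). For the lower bound, let $s$ be a positive rational. By (F3),
$r^{1-n}\int_{B(y,r)}\phi^*(x,s)\,dx\to0$ for $\Hn$-almost every $y\in\{\kappa>s\}$. At such a point, Young's inequality gives
\[
r^{1-n}\int_{B(y,r)}\phi(x,|\nabla v|)\,dx\ge s\int_{B_1}\big|\nabla[v(y+r\,\cdot)]\big|\,dx-o(1)
\]
as $r\to0^+$, uniformly in $v$. The total variation is lower semicontinuous in $L^1(B_1)$, and $|D\chi_{H_\nu}|(B_1)=c_n$.
Therefore $\Theta(y,\nu)\ge s$ for every $\nu$.

\emph{Step 5: conclusion.}
Let $u\in\BV(\Omega)$. If $\rho_{V,\phi}(u)=\infty$, then $\cR(u)=\infty$, and the right-hand side of the claimed formula is
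infinite by (1), (2), the transfer principle and Theorem~\ref{thm:formula}. Otherwise $\kappa<\infty$ at $|D^su|$-almost every
point, so $h(\cdot,\nu_u)=\Theta(\cdot,\nu_u)$ at $|D^su|$-almost every point by \eqref{eq:identification} and the transfer
principle. For bounded $u$, the formula now follows from Step~1. For unbounded $u$, (F2) shows that $Du^M=\psi_MDu$ with
$0\le\psi_M\nearrow1$. Since $g(x,\cdot)$ is finite, non-negative and convex with $g(x,0)=0$, the formula passes from
$u^M$ to $u$ by \eqref{eq:truncation} and monotone convergence.
\end{proof}

For $u_0\in L^2(\Omega)$ and $p>1$, consider the regularized functionals from \cite[Section~7]{EleHH25},
\[
F_p(u):=\int_\Omega\phi(x,|\nabla u|)^p+|u-u_0|^2\,dx\qquad\text{for }u\in W^{1,1}(\Omega)\cap L^2(\Omega),
\]
with $F_p:=\infty$ in the rest of $L^2(\Omega)$.

\begin{cor}\label{cor:Gamma}
Under the assumptions of Theorem~\ref{thm:relaxation}, $F_p$ $\Gamma$-converges in $L^2(\Omega)$ to
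$u\mapsto\cR(u)+\|u-u_0\|_2^2$ as $p\to1^+$.
\end{cor}
\begin{proof}
Let $v\in W^{1,1}(\Omega)$. Theorem~\ref{thm:relaxation} and the inequality $a\le a^p+p-1$ give
\[
\cR(v)\le\rho_\phi(|\nabla v|)\le\int_\Omega\phi(x,|\nabla v|)^p\,dx+(p-1)|\Omega|.
\]
The $\liminf$-inequality follows from the lower semicontinuity of $\cR$.

If $v\in C^\infty(\overline\Omega)$, then $\phi(\cdot,|\nabla v|)$ is bounded, so
$F_p(v)\to\rho_\phi(|\nabla v|)+\|v-u_0\|_2^2$. Let $u\in L^2(\Omega)$. By \eqref{eq:truncation} and the remark before it,
there are $v_k\in C^\infty(\overline\Omega)$ with $v_k\to u$ in $L^2(\Omega)$ and $\rho_\phi(|\nabla v_k|)\to\cR(u)$.
The $\limsup$-inequality follows, because the upper $\Gamma$-limit is lower semicontinuous.
\end{proof}

Finally, we remove the regularity of the boundary and compare the relaxation with the dual modular.
Note that the definition of $\Theta$ is local and makes sense in any open set.

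\begin{cor}[Approximation by smooth functions]\label{cor:approximation}
Let $\Omega$ be any bounded open set. Let $\phi\in\Phic(\Omega)$ satisfy \textup{(A0)}, \textup{(aDec)} and \textup{(wA1)}, with
$\kappa=\phi'_\infty$ almost everywhere. For $u\in\BV(\Omega)$, the quantity
\[
I(u):=\rho_\phi(|\nablaa u|)+\int_\Omega\Theta(\cdot,\nu_u)\,d|D^su|
\]
is the least value of $\liminf_k\rho_\phi(|\nabla u_k|)$ among sequences $u_k\in C^\infty(\Omega)$ with $u_k\to u$ in
$L^1(\Omega)$. If $u$ belongs to $L^2(\Omega)$ or $L^\phi(\Omega)$, then an optimal sequence can be chosen to converge there as well.

Moreover, $I=\rho_{V,\phi}$ in $\BV(\Omega)$ if and only if $\Theta(\cdot,\nu_S)=\kappa$ at $\Hn$-almost every point of
$S\cap\Omega$ for every Lipschitz graph $S$. This is the case if $\{\kappa<\kappa^+\}$ is purely unrectifiable.
\end{cor}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:relaxation} applied in smooth open sets which exhaust $\Omega$.
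For the upper bound we may assume that $I(u)<\infty$. Since $I(u^M)\le I(u)$, and $u^M\to u$ in each of the spaces
$L^1$, $L^2$ and $L^\phi$ that contains $u$, we may also assume that $u$ is bounded.

Let $\lambda$ be the measure whose total mass defines $I(u)$, and fix $\epsilon\in(0,1)$. Take a positive
$\ell\in C^\infty(\Omega)$ with compact sublevel sets, and numbers $0=t_0<t_1<\cdots\to\infty$ with $\lambda(\{\ell=t_i\})=0$.
By Sard's theorem there are regular values $a_i<t_{i-1}$ and $b_i>t_i$ so close to these numbers that the smooth sets
$V_i:=\{a_i<\ell<b_i\}\Subset\Omega$, $i\ge1$, form a locally finite cover with $\sum_i\lambda(V_i)\le I(u)+\epsilon$.
Let $(\psi_i)$ be a subordinate partition of unity. Theorem~\ref{thm:relaxation} in $V_i$ and dominated convergence provide
$v_i\in C^\infty(\overline{V_i})$ with $|v_i|\le\|u\|_\infty+1$,
\[
\int_{V_i}\phi(x,|\nabla v_i|)\,dx\le\lambda(V_i)+\frac\epsilon{2^i}\quad\text{and}\quad
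\int_{V_i}|v_i-u|+\phi\Big(x,\frac{2^i}\epsilon|v_i-u|\,|\nabla\psi_i|\Big)\,dx\le\frac\epsilon{2^i}.
\]
Let $u_\epsilon:=(1-\epsilon)\sum_i\psi_iv_i$. Since $\sum_i\nabla\psi_i=0$, convexity gives
\[
\phi(x,|\nabla u_\epsilon|)\le(1-\epsilon)\sum_i\psi_i\,\phi(x,|\nabla v_i|)
+\sum_i\frac\epsilon{2^i}\,\phi\Big(x,\frac{2^i}\epsilon|v_i-u|\,|\nabla\psi_i|\Big).
\]
Thus $\rho_\phi(|\nabla u_\epsilon|)\le I(u)+3\epsilon$. The functions $u_\epsilon$ are uniformly bounded and tend to $u$ in
$L^1(\Omega)$, hence also in $L^2(\Omega)$ and $L^\phi(\Omega)$.

If $\Theta(\cdot,\nu_S)=\kappa$ almost everywhere on all graphs, then $I=\rho_{V,\phi}$ by the transfer principle and
Theorem~\ref{thm:formula}. Otherwise, by Theorem~\ref{thm:relaxation}(2), some graph contains a compact set of positive
$\Hn$-measure on which $\kappa$ is bounded and $\Theta(\cdot,\nu_S)>\kappa$. Then the function from Lemma~\ref{lem:jump} satisfies
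$I(u)>\rho_{V,\phi}(u)$. The last claim also follows from Theorem~\ref{thm:relaxation}(2).
\end{proof}

In particular, suppose that $\phi$ satisfies (A0), (aDec), (wA1) and one of the conditions of Corollary~\ref{cor:sufficient}.
Then the dual modular, the relaxed energy and the right-hand side of \eqref{eq:recession} all coincide. In Lipschitz sets, $F_p$ then
$\Gamma$-converges to $\rho_{V,\phi}+\|\cdot-u_0\|_2^2$. This covers every convex $\Phi$-function with (A0), (aDec) and restricted (VA1).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Special cases and sharpness}\label{sect:examples}

The first example shows that the upper bound $\kappa^+$ is attained.

\begin{eg}\label{eg:layered}
Let $\phi(x,t)=\psi(|x_n|,t)$ be a convex $\Phi$-function, with $\psi$ increasing in the first variable. If $y_n=0$ and $r$ is small, then
\[
\psi^*(r,s)\le\big(\phi^+_{B(y,r)}\big)^*(s)\le\psi^*(\tfrac r2,s).
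\]
By Fubini's theorem, $\kappa=\kappa^+$ on $\{x_n=0\}$. The function $\chi_{\{x_n>0\}}$ then shows that
\eqref{eq:wiener} on this hyperplane is necessary for \eqref{eq:recession}.
\end{eg}

\begin{eg}[Variable exponent]\label{eg:variable}
Let $\phi(x,t)=t^{p(x)}$ with a bounded, lower semicontinuous $p\ge1$. Where $p>1$, we have
$\phi^*(\cdot,s)=p^{-1/(p-1)}s^{p'}/p'$ with $p':=\frac p{p-1}$. The factor $p^{-1/(p-1)}$ lies in $(\frac1e,1)$, and
$1/p'$ can be absorbed by an arbitrarily small change of $s>1$. With $p':=\infty$ in $\{p=1\}$ and $1^\infty:=1$, we obtain
\[
\kappa(y)=\sup\big\{s\ge1\mid s^{p'}\text{ is integrable near }y\big\}.
\]
A $\log$-H\"older continuous exponent satisfies (A1) \cite[Proposition~7.1.2]{HarH19}. For such $p$, the formula
\eqref{eq:recession} therefore holds \emph{if and only if} the set of points of $\{p=1\}$ near which $e^{\gamma p'}$ is integrable for some
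$\gamma>0$ is purely unrectifiable.

Let $p(y)=1$ and $P(r):=\sup_{B(y,r)\cap\Omega}p$. Since $t^{P(r)}\le\phi^+_{B(y,r)}(t)\le t^{P(r)}+1$, the number $\kappa^+(y)$
is the threshold for the convergence of $\int_0^1s^{1/(P(r)-1)}\,dr$. It follows that
\[
\log\kappa^+(y)=\liminf_{r\to0^+}\,(P(r)-1)\log\tfrac1r.
\]
Indeed, if $\log s$ is smaller than the lower limit, then the integrand is $O(r^{-\sigma})$ for some $\sigma<1$. If it is larger, then the
integrand, which is decreasing, exceeds $1/r$ along a sequence $r\to0$, and the integral diverges.

Hence \eqref{eq:recession} holds as soon as this lower limit vanishes at $\Hn$-almost every point of $\{p=1\}$. If $p$ is also
$\log$-H\"older continuous, then the same expression gives the relaxed energy. Strong $\log$-H\"older continuity requires instead that the full
limit be zero, uniformly in $\{p=1\}$. For $p(x)=1+b/\log(1/|x_n|)$ near $\{x_n=0\}$, with $b>0$, Example~\ref{eg:layered} gives
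$\kappa=\kappa^+=e^b$ on the hyperplane. So both the dual modular and the relaxed energy weight jumps there by $e^b$.
For the dual modular of the Heaviside function in one dimension, this constant was found in \cite[Example~4.3]{EleHH25}.
\end{eg}

\begin{eg}[Double phase]
Let $\phi(x,t)=t+a(x)t^q$ with $q>1$ and a bounded measurable $a\ge0$. Then $\phi^*(\cdot,s)=0$ for $s\le1$, and
$\phi^*(\cdot,s)=c_q(s-1)^{q'}a^{-1/(q-1)}$ for $s>1$. Let $\Sigma$ be the set of points near which $a^{-1/(q-1)}$ is not integrable.
Then $\kappa=1$ in $\Sigma$ and $\kappa=\infty$ elsewhere. Theorem~\ref{thm:formula} gives
\[
\rho_{V,\phi}(u)=|Du|(\Omega)+\int_{\Omega\setminus\Sigma}a\,|\nablaa u|^q\,dx
\]
if $|D^su|(\Omega\setminus\Sigma)=0$, and $\rho_{V,\phi}(u)=\infty$ otherwise.

Suppose that $a\in C^{0,\alpha}(\overline\Omega)$ and $q\le1+\alpha$. Then (wA1) holds, since $t|x-y|\le c$ implies
$|x-y|^\alpha t^q\le ct$. At the zeros of $a$, the integrand in \eqref{eq:wiener} is at least $cr^{-\alpha/(q-1)}\ge c/r$.
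So \eqref{eq:recession} holds and also gives the relaxed energy. If $q>1+\alpha$ and $a=|x_n|^\alpha$, then $\Sigma=\emptyset$, and
\eqref{eq:recession} fails for $\chi_{\{x_n>0\}}$ whenever $\Omega$ meets $\{x_n=0\}$. Thus the range $q\le1+\alpha$ is optimal.
For other variational convergence results with linear and $(p,q)$-growth, see \cite{HarH21} and the recent preprint \cite{Par26}.
\end{eg}

We end by showing that under (A1) alone the dual modular need not be the relaxed energy, even when \eqref{eq:recession} holds.

\begin{eg}\label{eg:gap}
Let $\Omega=(0,1)\times(-e^{-2},e^{-2})$ and let $A\subset(0,1)$ be compact and nowhere dense with $|A|>0$. Define
\[
p(x):=1+\omega\big((|x_2|-\dist(x_1,A))_+\big),\qquad\omega(r):=\frac1{\log(1/r)},\quad\omega(0):=0.
\]
Since $\omega$ is increasing and concave on $[0,e^{-2}]$, the exponent is $\log$-H\"older continuous. The set
$\{p=1\}=\{|x_2|\le\dist(x_1,A)\}$ is the closure in $\Omega$ of its interior. By Example~\ref{eg:variable}, the energy $t^{p(x)}$ has
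$\kappa=\phi'_\infty$ everywhere. Thus \eqref{eq:recession} holds, and $\rho_{V,\phi}(u)=1$ for $u:=\chi_{\{x_2>0\}}$.

Let $u_k\to u$ in $L^1(\Omega)$ be smooth functions with $\rho_\phi(|\nabla u_k|)\to\cR(u)$. For a subsequence, $u_k\to u$ in $L^1$ on almost every vertical
segment. The effective recession function of the one-dimensional energy on the segment has, at $x_2=0$, the value $e$ if
$x_1\in A$ and the value $1$ otherwise. We use Theorem~\ref{thm:formula} and lower semicontinuity on each segment, and then Fatou's lemma, to obtain
\[
\cR(u)\ge e|A|+(1-|A|)>1=\rho_{V,\phi}(u).
\]
By Corollary~\ref{cor:Gamma}, the $\Gamma$-limit of $F_p$ is not given by the dual modular in this case.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AmaB94} M.~Amar and G.~Bellettini, A notion of total variation depending on a metric with discontinuous coefficients,
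\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 91--133.

\bibitem{AmbFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{Anz83} G.~Anzellotti, Pairings between measures and bounded functions and compensated compactness,
\emph{Ann. Mat. Pura Appl.} (4) 135 (1983), 293--318.

\bibitem{BerDRZ} G.~Bertazzoni, E.~Davoli, S.~Ricc\`o and E.~Zappale, Functions of bounded Musielak--Orlicz-type deformation and
anisotropic Total Generalized Variation for image-denoising problems, arXiv:2509.09237.

\bibitem{BerHHZ} G.~Bertazzoni, P.~Harjulehto, P.~H\"ast\"o and E.~Zappale, Relaxation of quasi-convex functionals with variable
exponent growth, arXiv:2510.04672.

\bibitem{BouD93} G.~Bouchitt\'e and G.~Dal Maso, Integral representation and relaxation of convex local functionals on $BV(\Omega)$,
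\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 20 (1993), 483--533.

\bibitem{BouV88} G.~Bouchitt\'e and M.~Valadier, Integral representation of convex functionals on a space of measures,
\emph{J. Funct. Anal.} 80 (1988), 398--420.

\bibitem{BulGS22} M.~Bul\'\i\v cek, P.~Gwiazda and J.~Skrzeczkowski, On a range of exponents for absence of Lavrentiev phenomenon
for double phase functionals, arXiv:2110.13945.

\bibitem{CheLR06} Y.~Chen, S.~Levine and M.~Rao, Variable exponent, linear growth functionals in image restoration,
\emph{SIAM J. Appl. Math.} 66 (2006), 1383--1406.

\bibitem{EleHH25} M.~Eleuteri, P.~Harjulehto and P.~H\"ast\"o, Bounded variation spaces with generalized Orlicz growth related to
image denoising, \emph{Math. Z.} 310 (2025), article 26; arXiv:2211.15256.

\bibitem{EvaG92} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

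\bibitem{FonM93} I.~Fonseca and S.~M\"uller, Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands
$f(x,u,\nabla u)$, \emph{Arch. Rational Mech. Anal.} 123 (1993), 1--49.

\bibitem{GorLM} W.~G\'orny, M.~{\L}asica and A.~Matsoukas, Euler--Lagrange equations for variable-growth total variation,
arXiv:2504.13559.

\bibitem{HarH19} P.~Harjulehto and P.~H\"ast\"o, \emph{Orlicz Spaces and Generalized Orlicz Spaces}, Lecture Notes in Mathematics 2236,
Springer, 2019.

\bibitem{HarH21} P.~Harjulehto and P.~H\"ast\"o, Double phase image restoration, \emph{J. Math. Anal. Appl.} 501 (2021), article 123832.

\bibitem{HarHL08} P.~Harjulehto, P.~H\"ast\"o and V.~Latvala, Minimizers of the variable exponent, non-uniformly convex Dirichlet energy,
\emph{J. Math. Pures Appl.} (9) 89 (2008), 174--197.

\bibitem{HarHT17} P.~Harjulehto, P.~H\"ast\"o and O.~Toivanen, H\"older regularity of quasiminimizers under generalized growth conditions,
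\emph{Calc. Var. Partial Differential Equations} 56 (2017), article 22.

\bibitem{RudOF92} L.~Rudin, S.~Osher and E.~Fatemi, Nonlinear total variation based noise removal algorithms,
\emph{Phys. D} 60 (1992), 259--268.

\bibitem{Par26} \emph{Variational convergence of parabolic problems with linear and $(p,q)$-growth}, preprint, arXiv:2612.35266.

\end{thebibliography}

\end{document}
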